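# A short proof of the spreading and travelling wave theorem for periodic patchy landscapes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hamel, Lutscher and Zhang proved that the Fisher–KPP equation in a periodic patchy landscape with interface conditions has a spreading speed, given by an eigenvalue formula, and that this is also the minimal speed of pulsating waves. We give a short, self-contained proof under the same hypotheses. A change of the space variable removes the interface conditions. One explicit family of subsolutions gives both persistence and the sharp lower bound on the speed. A vanishing source term then produces the waves of all speeds, including the minimal one, by a single construction.

## 1. Introduction

### The theorem

Fix $l_1,l_2,d_1,d_2,\sigma>0$ and put $l=l_1+l_2$. "Periodic" means $l$-periodic. For $n\in\mathbb Z$, the intervals $(nl-l_1,nl)$ are the *patches* of type 1, and the intervals $(nl,nl+l_2)$ are those of type 2. Their endpoints are the *interfaces*. On patches of type $i$, let $d(x)=d_i$, $f(x,s)=f_i(s)$ and $r(x)=f_i'(0)$. The problem is

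$$
u_t=d(x)u_{xx}+f(x,u)\ \text{ in the patches},\qquad u|_1=u|_2,\quad u_x|_1=\sigma\,u_x|_2\ \text{ at the interfaces}, \tag{1}
$$

where $|_i$ denotes the limit from the adjacent patch of type $i$. As in [HLZ], we assume:

* **(H1)** $f_i\in C^1(\mathbb R)$, $f_i(0)=0$, and $f_i\le 0$ on $[K,\infty)$ for some $K>0$.
* **(H2)** $f_i(s)/s$ is nonincreasing in $s>0$ for $i=1,2$, and strictly decreasing for at least one $i$.

In particular, $f(x,s)\le r(x)s$ for $s\ge0$.

*Solutions* are always nonnegative, bounded and continuous. After the initial time they are of class $C^{1,2}$ on each closed patch. An *entire* solution is one defined for all $t\in\mathbb R$.

For $\mu\in\mathbb R$, the principal eigenvalue $\lambda(\mu)$ is the number for which

$$
-d\psi''+2\mu d\psi'-(d\mu^2+r)\psi=\lambda(\mu)\psi,\qquad (\psi'-\mu\psi)|_1=\sigma(\psi'-\mu\psi)|_2 \tag{2}
$$

has a positive continuous periodic solution. Its existence and uniqueness are proved in Lemma 3.

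**Theorem** ([HLZ, Theorems 2.6 and 2.8]). *Assume (H1), (H2) and $\lambda(0)<0$. Then (1) has exactly one nonzero steady state $p$, which is positive and periodic. The number*

$$
c^*=\inf_{\mu>0}\frac{-\lambda(\mu)}{\mu}
$$

*is positive. Every bounded continuous $u_0\ge0$ is the initial value of a unique solution $u$, and the following hold.*

**(a)** *If $u_0$ has compact support and $c>c^*$, then $\sup_{|x|\ge ct}u(t,x)\to0$ as $t\to\infty$.*

**(b)** *If $u_0\not\equiv0$ and $0\le c<c^*$, then $\max_{|x|\le ct}|u(t,x)-p(x)|\to0$ as $t\to\infty$.*

**(c)** *A rightward wave of speed $c\in\mathbb R$ exists if and only if $c\ge c^*$. The same holds for leftward waves.*

A *rightward wave* is an entire solution $W(x-ct,x)$ such that $W(s,x)$ is periodic in $x$ and strictly decreasing in $s$, each map $x\mapsto W(x+s,x)$ is continuous, and $W(-\infty,x)=p(x)$, $W(+\infty,x)=0$. A *leftward wave* $W(x+ct,x)$ is defined in the same way, with $W$ strictly increasing in $s$ from $0$ to $p(x)$.

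In [HLZ], parts (a) and (b) are stated for uniformly continuous data with $u_0\le p$. We do not need these restrictions.

### Earlier work

For smooth periodic media the formula for $c^*$ is due to Gärtner and Freidlin [GF]. The patch model comes from [SKT, ML], where the speed was computed formally.

The only proof of the Theorem that I know is that of [HLZ]. It constructs solutions by analytic semigroups and fractional powers on truncated domains. It studies steady states through the Krein–Rutman theorem and Dirichlet eigenvalues on large intervals. It then obtains (a)–(c) from the abstract theory of monotone recursions and semiflows of Weinberger [W] and Liang and Zhao [LZ1, LZ2]. The recent paper [GHZZ] on KPP–bistable patches builds on [HLZ] and also takes the dynamical systems approach.

For equations without interfaces, waves have also been constructed by elliptic regularization [BHR], by intersection numbers [DGM], and from pairs of exponential sub- and supersolutions [GM, DD]. The concise proof in [DD] assumes that $f$ is $C^{1+\alpha}$, which (H1) does not provide, and it treats $c=c^*$ separately. Moving compactly supported subsolutions have been obtained by continuing the principal eigenvalue to complex exponents; see [BHN] and, recently, [Hyp].

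### What is new

The contribution is the proof, which rests on two constructions.

1. **A real, explicit subsolution of speed $-\lambda'(\mu)$** (Lemma 4). The case $\mu=0$ gives persistence, and other values of $\mu$ give speeds arbitrarily close to $\pm c^*$. No Dirichlet eigenvalues, complex exponents or concavity of $\lambda$ are needed.
2. **Waves from a vanishing source term** (Section 5). We add $\varepsilon(g-u)$ to the equation, where $g$ is a travelling supersolution, and solve starting from zero. Monotonicity and the pulsating relation then follow directly from comparison. No fixed point theorem, tail subsolution or extra smoothness of $f$ is needed, and $c=c^*$ is not a special case.

Several ingredients have known sources. The change of variable is the natural scale of skew Brownian motion [HS]. The phase $\theta$ in Lemma 4 uses the corrector that appears, at the critical exponent, in [HNRR]. The principle that a travelling supersolution should yield a wave underlies [W] and is explicit in [Y]. The arguments for Lemmas 1, 2, 3 and 5 are classical in kind, and we give them in full.

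Beyond elementary analysis and ODE theory, we use only the textbook existence theorem for *smooth* equations (see [F, LSU]):

**(S)** Let $a(y)\ge\text{const}>0$ and $F(t,y,s)$ be smooth, and bounded together with all their derivatives for $0\le s\le M$. Suppose $F(t,y,0)\ge0\ge F(t,y,M)$. For every continuous $u_0:\mathbb R\to[0,M]$, the equation $u_t=au_{yy}+F(t,y,u)$ has a solution with values in $[0,M]$ that is smooth for $t>0$, continuous for $t\ge0$, and equal to $u_0$ at $t=0$.

## 2. Removing the interfaces

Let $h$ be the continuous piecewise linear function with $h(0)=0$, slope $\kappa\sigma$ on patches of type 1, and slope $\kappa$ on patches of type 2, where $\kappa=l/(\sigma l_1+l_2)$. Then $h(x+l)=h(x)+l$.

In the variable $y=h(x)$, the interface conditions say exactly that $u$ and $u_y$ are continuous. Keeping the names of functions and patches, we rewrite (1) as

$$
Pu:=u_t-a(y)u_{yy}=f(y,u),\qquad u(t,\cdot)\in C^1(\mathbb R). \tag{3}
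$$

Here $a=d\,(h')^2$ is positive, periodic and constant on each patch. Since $h(x)-x$ is bounded, it suffices to prove (a) and (b) in the variable $y$.

Call a function *regular* if it is $C^1$ and its second $y$-derivative exists in each patch and extends continuously to the closed patch. Sub- and supersolutions are understood to be nonnegative, continuous, and regular after the initial time. At an interface we read $a$, $f$, $r$ and second derivatives as limits from the right. Differential inequalities then hold at every point.

For use in Section 5 we allow a source term:

$$
Pu=F(t,y,u):=f(y,u)+\varepsilon\,(g(t,y)-u), \tag{4}
$$

where $0\le\varepsilon\le1$ and $g\ge0$ is bounded and Lipschitz on $\mathbb R^2$.

We use one cutoff function throughout:

$$
\chi(\xi)=\cos^3\xi\quad\text{for }|\xi|\le\pi/2,\qquad \chi(\xi)=0\quad\text{otherwise}.
$$

It is $C^2$, and $\chi''=6\cos\xi\sin^2\xi-3\cos^3\xi$ on its support. Hence $\chi''\ge-3\chi$.

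**Lemma 1 (comparison).** *Let $u$ be a bounded subsolution and $v$ a supersolution of (4), with $u\le v$ at $t=0$. Then $u\le v$ for $t\ge0$. If $v$ is also bounded and $u(0,\cdot)\not\equiv v(0,\cdot)$, then $u<v$ for $t>0$.*

*Proof.* Let $Z$ be continuous and bounded above for $t\geq0$, and regular for $t>0$. Let $\Lambda\ge0$. We claim that

$$
Z(0,\cdot)\le0\ \text{ and }\ PZ\le\Lambda Z\text{ on }\{Z>0\}\quad\Longrightarrow\quad Z\le0. \tag{5}
$$

Otherwise, for some $T$ and some small $\eta>0$, the function $V=e^{-\Lambda t}Z-\eta(y^2+3t\max a)$ has a positive maximum over $[0,T]\times\mathbb R$, at a point with $t>0$. There $V_t\ge0$ and $V_y=0$, so $V_{yy}\le0$, even at an interface. Thus $PV\ge0$ at that point. But the hypothesis gives $PV\le\eta(2a-3\max a)<0$. This proves (5).

Applying (5) to $Z=u-v$, with $\Lambda$ a Lipschitz constant of $F$ in $s\in[0,\sup u]$, gives $u\le v$.

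For the strict inequality, put $Z=v-u\ge0$, so that $PZ\ge-\Lambda Z$ for some $\Lambda\geq0$. Choose $y_0$ and $\delta,b>0$ with $Z(0,y)\ge\delta\chi(b(y-y_0))$. Given $\nu\in\mathbb R$, set $\xi=b(y-y_0)-\nu t$ and $w=\delta e^{-Nt}\chi(\xi)$. On the support of $w$,

$$
Pw+\Lambda w=-\delta e^{-Nt}\cos\xi\,\big[(N-\Lambda-3ab^2)\cos^2\xi-3\nu\cos\xi\sin\xi+6ab^2\sin^2\xi\big].
$$

For large $N$ the quadratic form in brackets is nonnegative. By (5) applied to $w-Z$, we get $Z\ge w>0$ on the ray $y=y_0+\nu t/b$. Since $\nu$ is arbitrary, $Z>0$ for $t>0$. ∎

**Lemma 2 (existence and compactness).** *Let $M\ge\max(K,\sup g)$ and let $u_0:\mathbb R\to[0,M]$ be continuous. Then (4) has a unique solution with initial value $u_0$, and $0\le u\le M$. For $\tau>0$, the norms of $u,u_t,u_y$ in $C^{1/4}([\tau,\infty)\times\mathbb R)$ are bounded in terms of $\tau$, $a$, $f$, $M$ and $\operatorname{Lip}g$ only.*

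*Proof.* Uniqueness follows from Lemma 1.

Replace $f_1,f_2$ by their Bernstein polynomials on $[0,M]$, which preserves the endpoint values and the Lipschitz bound. Then mollify $a$ and $F$ in $(t,y)$. This gives $a_n(y)$ and $F_n$ as in (S), converging locally uniformly to $a$ and $F$ in the open patches. They satisfy $\min a\le a_n\le\max a$, and $|F_n|+|\partial_tF_n|+|\partial_sF_n|\le C$ for $0\le s\le M$. Let $u_n$ be the solutions given by (S), and put $P_n=\partial_t-a_n\partial_y^2$. All constants below are independent of $n$.

We first show that, for rectangles $Q'\Subset Q$ and smooth $v$,

$$
\|v_t\|_{L^2(Q')}+\|v\|_{C^{1/4}(Q')}\le C\big(\|v\|_{L^2(Q)}+\|P_nv\|_{L^2(Q)}\big). \tag{6}
$$

For $w\in C_c^\infty(Q)$, integration by parts gives

$$
\int\frac{(P_nw)^2}{a_n}\,dy=\int\Big(\frac{w_t^2}{a_n}+a_nw_{yy}^2\Big)dy+\frac{d}{dt}\int w_y^2\,dy .
$$

Hence $\|w_t\|_{L^2}+\sup_t\|w_y(t)\|_{L^2}\le C\|P_nw\|_{L^2}$. The left side controls $\|w\|_{C^{1/4}}$. In $y$ this follows from Cauchy–Schwarz. In $t$ it follows from $\|Z\|_\infty^2\le2\|Z\|_2\|Z'\|_2$ with $Z=w(t)-w(t')$.

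Now take $w=\zeta^2v$, where $\zeta\in C_c^\infty(Q)$ equals $1$ on $Q'$. Then

$$
P_nw=\zeta^2P_nv+vP_n(\zeta^2)-4a_n\zeta_y\,\zeta v_y .
$$

The last term is controlled in $L^2$ by the identity

$$
\iint\zeta^2v_y^2=\iint\frac{\zeta^2v\,P_nv}{a_n}+\frac12\iint v^2\Big(\frac{(\zeta^2)_t}{a_n}+(\zeta^2)_{yy}\Big).
$$

This proves (6), with a constant that is unchanged when the rectangles are translated.

Apply (6) first to $v=u_n$, for which $|P_nv|\le C$. Then apply it on smaller rectangles to $v=\partial_tu_n$, for which $|P_nv|\le C(1+|v|)$. This bounds $u_n$ and $\partial_tu_n$ in $C^{1/4}([\tau,\infty)\times\mathbb R)$. The equation then bounds $\partial_y^2u_n$. The inequality $\|Z'\|_\infty^2\le4\|Z\|_\infty\|Z''\|_\infty$, with $Z=u_n(t)-u_n(t')$, gives the Hölder bound for $\partial_yu_n$.

By Arzelà–Ascoli, a subsequence converges in $C^1_{\rm loc}(\{t>0\})$ to some $u$. In each patch $u_{yy}=(u_t-F)/a$, so $u$ is regular and solves (4).

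Finally, given $y_0$ and $\eta>0$, choose $B$ with $|u_0(y)-u_0(y_0)|\le\eta+B(y-y_0)^2$ for all $y$. By (5) for $P_n$,

$$
|u_n(t,y)-u_0(y_0)|\le\eta+B(y-y_0)^2+(2B\max a+C)\,t .
$$

So $u$ is continuous up to $t=0$, with initial value $u_0$. ∎

We refer to the following consequence as *compactness*. Take uniformly bounded solutions of (4) on time intervals $(t_n,\infty)$, with $t_n\to-\infty$. Then a subsequence converges in $C^1_{\rm loc}$ to an entire solution of (4). If instead the parameters vary, with $\varepsilon_n\to0$ and $g_n$ uniformly bounded and uniformly Lipschitz, the same holds and the limit solves (3).

## 3. Exponential solutions and moving subsolutions

Substitute $\phi(h(x))=e^{-\mu x}\psi(x)$ and $k=-\lambda$ in (2). The problem becomes that of finding a regular $\phi>0$ with

$$
a\phi''+r\phi=k\phi,\qquad\phi(y+l)=e^{-\mu l}\phi(y). \tag{7}
$$

**Lemma 3.** *For each $\mu\in\mathbb R$, problem (7) has exactly one solution $(k(\mu),\phi_\mu)$ with $\phi_\mu>0$ and $\phi_\mu(0)=1$. It depends smoothly on $\mu$. The function $k$ is even, $k'>0$ on $(0,\infty)$, and $k(\mu)/\mu\to\infty$ as $\mu\to\infty$.*

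*Proof.* Let $X_z,Y_z$ be the regular solutions of $a\phi''+r\phi=z\phi$ with $(\phi,\phi')(0)=(1,0)$ and $(0,1)$ respectively. They depend smoothly on $z$, and $X_zY_z'-X_z'Y_z=1$. Put $\Delta(z)=X_z(l)+Y_z'(l)$.

For $z>\max r$, both solutions are positive and convex on $(0,l]$, and $X_z''\ge(z-\max r)/\max a$. Hence $\Delta(z)\to\infty$ as $z\to\infty$. For very negative $z$, the function $Y_z$ has a zero in $(0,l]$. Let $z_0$ be the supremum of all $z$ with this property. By continuity, $Y_{z_0}$ is nonnegative on $(0,l]$ and has a zero there. Zeros are simple, so $Y_{z_0}(l)=0$ and $Y_{z_0}'(l)<0$. Then $X_{z_0}(l)=1/Y_{z_0}'(l)<0$, so $\Delta(z_0)<0$. Therefore there is $k>z_0$ with

$$
\Delta(k)=2\cosh\mu l. \tag{8}
$$

For $z>z_0$, set

$$
\phi_{\mu,z}=X_z+\frac{e^{-\mu l}-X_z(l)}{Y_z(l)}\,Y_z .
$$

This function equals $1$ at $0$ and $e^{-\mu l}$ at $l$. It is positive in between, because $(\phi_{\mu,z}/Y_z)'=-Y_z^{-2}<0$. A direct computation gives

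$$
e^{\mu l}\phi_{\mu,z}'(l)-\phi_{\mu,z}'(0)=\frac{\Delta(z)-2\cosh\mu l}{Y_z(l)}. \tag{9}
$$

By (8) and (9), $\phi_{\mu,k}$ is a positive solution of (7). Likewise $\tilde\phi=\phi_{-\mu,k}$ is a positive solution of (7) with $-\mu$ in place of $\mu$.

Whenever $a\phi''+r\phi=z\phi$ and $\phi(l)=e^{-\mu l}\phi(0)$, we have

$$
(z-k)\int_0^l\frac{\phi\tilde\phi}{a}=\big[\phi'\tilde\phi-\phi\tilde\phi'\big]_0^l=e^{\mu l}\phi'(l)-\phi'(0). \tag{10}
$$

If $(z,\phi)$ is any solution of (7) with $\phi>0$ and $\phi(0)=1$, the right side vanishes. Hence $z=k$, and $\phi=\phi_{\mu,k}$ because $Y_k(l)\ne0$. This proves uniqueness, and (8) shows that $k$ is even.

Taking $\phi=\phi_{\mu,z}$ in (10), using (9), and letting $z\to k$ gives $\Delta'(k)>0$. The implicit function theorem applied to (8) now gives smoothness, together with $k'(\mu)=2l\sinh(\mu l)/\Delta'(k)$.

Finally, $q=\phi_\mu'/\phi_\mu$ is periodic with mean $-\mu$, and $q'+q^2=(k-r)/a$. Thus $l\mu^2\le\int_0^lq^2=\int_0^l(k(\mu)-r)/a$, so $k$ grows at least quadratically. ∎

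From here through Section 5 we assume $k(0)=-\lambda(0)>0$. Then $k(\mu)/\mu$ tends to infinity at both ends of $(0,\infty)$. Let $\mu^*$ be its smallest minimizer, so that

$$
c^*=k(\mu^*)/\mu^*=k'(\mu^*)>0 .
$$

Define

$$
\gamma(\mu)=k(\mu)-\mu k'(\mu).
$$

This function is even, $\gamma(0)>0$, and $(k/\mu)'=-\gamma/\mu^2$. By the mean value theorem, there are $\mu<\mu^*$ arbitrarily close to $\mu^*$ with $\gamma(\mu)>0$. Since $k'$ is continuous,

$$
\text{for every }c<c^*\text{ there is }\mu>0\text{ with }\gamma(\mu)>0\text{ and }k'(\mu)>c. \tag{11}
$$

**Lemma 4 (moving subsolutions).** *Suppose $\gamma=\gamma(\mu)>0$. Put $c=k'(\mu)$ and let $R>0$. There is a bounded regular function $w\ge0$ on $\mathbb R^2$ such that:*

* *$w$ vanishes outside some strip $|y-ct|\le R'$;*
* *$w$ has a positive infimum on the strip $|y-ct|\le R$;*
* *$\delta w$ is a subsolution of (3) for all small $\delta>0$.*

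*If $\mu=0$, then $c=0$ and $w$ is independent of $t$.*

*Proof.* Write $\phi_\mu=e^{-\mu y}\psi_\mu(y)$, with $\psi_\mu$ positive and periodic, and let $L=P-r$. The function $E=e^{k(\mu)t}\phi_\mu(y)$ satisfies $LE=0$ for every $\mu$. Differentiating in $\mu$ gives $L(E\theta)=0$, where

$$
\theta=-\partial_\mu\log E=y-ct-\partial_\mu\log\psi_\mu(y).
$$

Both $\theta-(y-ct)$ and $\theta_y$ are periodic functions of $y$ alone, so they are bounded. Since $LE=L(E\theta)=0$, the chain rule gives, for every $H\in C^2(\mathbb R)$,

$$
L\big(EH(\theta)\big)=-a\,\theta_y^2\,E\,H''(\theta).
$$

For $\eta>0$, set

$$
w=e^{-\gamma t}E\,\chi(\eta\theta)=e^{-\mu(y-ct)}\,\psi_\mu(y)\,\chi(\eta\theta).
$$

The second expression shows that $w$ is bounded and, for small $\eta$, has the first two properties. As $\chi''\ge-3\chi$, for small $\eta$ we also have

$$
Lw\le(-\gamma+3\eta^2a\theta_y^2)\,w\le-\tfrac{\gamma}{2}\,w .
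$$

Finally, $f(y,s)\ge(r(y)-\gamma/2)s$ for small $s\ge0$. Hence $P(\delta w)\le f(y,\delta w)$ for small $\delta$. ∎

## 4. Spreading

**Lemma 5.** *Equation (3) has a positive periodic steady state $p$, and every entire solution $U$ with $\inf U>0$ equals $p$.*

*Proof.* For small $\delta>0$, the function $\delta\phi_0$ is at most $K$, and it is a stationary subsolution because $k(0)>0$. Every constant $M\ge K$ is a supersolution. Let $\underline u$ and $\overline u$ be the solutions starting from $\delta\phi_0$ and $M$.

By Lemma 1, they are ordered and periodic in $y$, with $\underline u$ nondecreasing and $\overline u$ nonincreasing in $t$. By compactness they converge to periodic steady states $0<p_-\le p_+$. Periodicity gives

$$
0=\int_0^l(p_-p_+''-p_+p_-'')=\int_0^l\frac{p_-p_+}{a}\Big(\frac{f(y,p_-)}{p_-}-\frac{f(y,p_+)}{p_+}\Big).
$$

By (H2), the last integrand is nonnegative, and its vanishing forces $p_-=p_+$ on a whole patch. Uniqueness for the ODE gives $p_-=p_+=:p$ everywhere. Since $p_-$ does not depend on $M$ and $p_+$ does not depend on $\delta$, the function $p$ depends on neither.

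Given $U$, choose $\delta$ and $M$ with $\delta\phi_0\le U\le M$. Comparison from time $t-s$ gives $\underline u(s,\cdot)\le U(t,\cdot)\le\overline u(s,\cdot)$ for every $s>0$. Let $s\to\infty$. ∎

**Proof of (a).** Choose $B$ with $u_0\le B\phi_{\mu^*}$ and $u_0\le B\phi_{-\mu^*}$. Since $f(y,s)\le rs$, both functions $Be^{k(\mu^*)t}\phi_{\pm\mu^*}(y)$ are supersolutions. Hence

$$
u(t,y)\le Ce^{-\mu^*(|y|-c^*t)},
$$

which proves (a). ∎

**Proof of (b).** Take $\mu$ as in (11), and put $c_1=k'(\mu)>c$. Lemma 4, applied with $\pm\mu$, gives functions $w_\pm$ of speeds $\pm c_1$. Applied with $\mu=0$ and large $R$, it gives a compactly supported $w_0(y)$ with a positive infimum on the supports of $w_\pm(0,\cdot)$.

By Lemma 1, $u(1,\cdot)>0$, so $u(1,\cdot)\ge\delta w_0$ for small $\delta$. Comparison then gives, for a small $\delta'>0$,

$$
u(s,\cdot)\ge\delta w_0\ge\delta'w_\pm(0,\cdot)\qquad\text{for all }s\ge1 .
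$$

Comparing again, $u(s+t,y)\ge\delta'w_\pm(t,y)$ for all $s\ge1$ and $t\ge0$. Taking $y=\pm c_1t$, we find $m>0$ such that

$$
u(t,y)\ge m\qquad\text{whenever }|y|\le c_1(t-1). \tag{12}
$$

Now let $t_n\to\infty$ and $|y_n|\le ct_n$. Choose $j_n\in l\mathbb Z$ with $|y_n-j_n|\le l$. By compactness, a subsequence of $u(t+t_n,y+j_n)$ converges locally uniformly to an entire solution $U$. Since $c<c_1$, (12) gives $U\ge m$, so $U=p$ by Lemma 5. Thus $u(t_n,y_n)-p(y_n)\to0$ along the subsequence. The sequence $(t_n,y_n)$ was arbitrary, so (b) follows. ∎

Applying (b) to a steady state shows that **the only steady states are $0$ and $p$**.

## 5. Waves: proof of (c)

The reflection $x\mapsto l_2-x$ preserves (1), and hence $p$. It exchanges rightward and leftward waves of the same speed. So we consider only rightward waves.

**Nonexistence for $c<c^*$.** Suppose $u=W(x-ct,x)$ is a wave, and choose $c'$ with $\max(c,0)<c'<c^*$. By (b), $u(nl/c',nl)\to p(0)$ as $n\to\infty$. On the other hand,

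$$
u(nl/c',nl)=W\big(nl(1-c/c'),0\big)\to0,
$$

a contradiction.

**Existence for $c\ge c^*$.** Put $T=l/c$ and

$$
G(t,y)=e^{\mu^*ct}\phi_{\mu^*}(y),\qquad g=\min(p,G).
$$

The function $g$ is positive and nondecreasing in $t$. It tends to $0$ as $t\to-\infty$ and satisfies $g(t+T,y+l)=g(t,y)$. It is Lipschitz, because $p$ is periodic and $C^1$ and $|G_t|+|G_y|\le CG$.

Since $\mu^*c\ge k(\mu^*)$, we have $PG\ge rG\ge f(y,G)$. As $g\le G$ and $g\le p$, both $G$ and $p$ are supersolutions of equation (4),

$$
Pu=f(y,u)+\varepsilon(g-u).
$$

*Step 1: solve with the source.* Fix $\varepsilon\in(0,1]$. Let $u^s$ be the solution of (4) for $t\ge s$ with $u^s(s,\cdot)=0$. Lemma 1 gives three facts.

* We have $0\le u^s\le g$, by comparison with $p$ and with $G$.
* The function $u^s$ is nondecreasing in $t$. Indeed, for $\tau>0$ the shift $u^s(\cdot+\tau,\cdot)$ is a supersolution, since $g$ is nondecreasing in $t$, and it is nonnegative at time $s$.
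* We have $u^{s+T}(t+T,y+l)=u^s(t,y)$, by uniqueness.

Lemma 1 also shows that $u^s$ increases as $s$ decreases. By compactness, $U_\varepsilon=\lim_{s\to-\infty}u^s$ is an entire solution of (4), and

$$
0\le U_\varepsilon\le g,\qquad\partial_tU_\varepsilon\ge0,\qquad U_\varepsilon(t+T,y+l)=U_\varepsilon(t,y). \tag{13}
$$

*Step 2: normalize.* Since $\varepsilon g>0$, we have $U_\varepsilon\not\equiv0$. Since $U_\varepsilon\le g$, it is a supersolution of (3). Comparison and (b) therefore give $U_\varepsilon(t,0)\to p(0)$ as $t\to+\infty$. Also $U_\varepsilon(t,0)\le g(t,0)\to0$ as $t\to-\infty$. So there is $t_\varepsilon$ with

$$
U_\varepsilon(t_\varepsilon,0)=p(0)/2 .
$$

*Step 3: remove the source.* Time shifts do not change the supremum or the Lipschitz constant of $g$. By compactness, $U_\varepsilon(\cdot+t_\varepsilon,\cdot)$ converges along a sequence $\varepsilon\to0$ to an entire solution $U$ of (3). By (13),

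$$
0\le U\le p,\qquad U_t\ge0,\qquad U(t+T,y+l)=U(t,y),\qquad U(0,0)=p(0)/2 .
$$

The monotone limits $U(\pm\infty,\cdot)$ are steady states, again by compactness, so each is $0$ or $p$. The value at $(0,0)$ forces $U(-\infty,\cdot)=0$ and $U(+\infty,\cdot)=p$.

Moreover, $U$ is strictly increasing in $t$. Suppose $U(t_0+\tau,y_0)=U(t_0,y_0)$ with $\tau>0$. The strict part of Lemma 1 gives $U(t+\tau,\cdot)=U(t,\cdot)$ for all $t<t_0$, and uniqueness extends this to all $t$. That contradicts the two distinct limits.

Therefore

$$
W(s,x)=U\Big(\frac{x-s}{c},\,h(x)\Big)
$$

is continuous, periodic in $x$, and strictly decreasing in $s$ from $p$ to $0$. Also $W(x-ct,x)=U(t,h(x))$ solves (1). This is a rightward wave of speed $c$, and the Theorem is proved. ∎

## 6. The other theorems of [HLZ]

The remaining results of [HLZ], Theorems 2.2–2.5, follow from the same arguments.

**Well-posedness.** Lemmas 1 and 2 use only (H1). They give existence, uniqueness, positivity, order preservation, and preservation of periodicity. Since $u_{yy}=(u_t-f)/a$, they also give Hölder bounds for $u_t$ and $u_{xx}$ on closed patches, uniformly for $t\ge\tau$. For two solutions $u,v$, applying (5) to $\pm(u-v)-e^{\Lambda t}\|u_0-v_0\|_\infty$ gives Lipschitz dependence on the data.

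**The case $\lambda(0)<0$.** The construction of the positive periodic steady state $p_-$ uses only (H1). Under (H2), uniqueness of $p$ and convergence to $p$ were proved in Section 4. The Hölder bounds upgrade this to $C^2$ convergence on each closed patch.

**The case $\lambda(0)\ge0$.** Assume (H1) and (H2). The solution starting from a constant $M\ge K$ decreases uniformly to a periodic steady state $p_+$. If $p_+\not\equiv0$, then $p_+>0$ by Lemma 1, and (H2) together with $k(0)\le0$ gives the contradiction

$$
0=\int_0^l(\phi_0p_+''-p_+\phi_0'')=\int_0^l\frac{\phi_0p_+}{a}\Big(r-\frac{f(y,p_+)}{p_+}-k(0)\Big)>0 .
$$

Hence every solution tends to $0$ uniformly, and $0$ is the only steady state.
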